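\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Routing vs.\ Network Coding in Radio Networks:\\
A Short Proof of the $\Theta(\log\log n)$ Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{broadcast throughput} of a radio network is the long-run number of
messages per round that a source can deliver to every node. Alon, Ghaffari,
Haeupler and Khabbazian proved that on some $n$-node networks routing falls
short of network coding by a factor of $\Theta(\log\log n)$, although both have
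worst-case throughput $\Theta(1/\log n)$. Their example for the gap is a random
graph, analyzed through a union bound over transmission schedules.

We give an explicit example for which the routing lower bound is a short
counting argument. The senders form $\Theta(\log n)$ groups, and each majority
of the groups has its own receiver. Every message then uses up a full round,
half of another, a third of another, and so on. We also include short proofs of
the matching upper bound and of the worst-case bounds, so that the whole result
is proved from first principles.
\end{abstract}

\section{Introduction}

\emph{Broadcasting} is the task of delivering the messages of one source to all
nodes of a network. In the \emph{radio network} model~\cite{CK}, a transmission
reaches all neighbors of the transmitter at once, but a node hears it only if
none of its other neighbors transmits at the same time. An algorithm has to
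schedule transmissions around these collisions.

A \emph{routing} algorithm forwards messages unchanged, whereas a \emph{network
coding} algorithm~\cite{ACLY} may combine them. The ratio between the best
throughputs of the two kinds of algorithms on a network is its \emph{network
coding gap}. Alon, Ghaffari, Haeupler and Khabbazian~\cite{AGHK} showed that this
gap can be unbounded. They found bipartite networks, with nearly equal receiver
degrees, on which it is $\Theta(\log\log n)$, and they showed that this is the
largest gap among such networks. They also showed that the worst-case throughput
over all networks is $\Theta(1/\log n)$, with or without coding.

The hardest step in their paper is the lower bound on the time needed for
routing. We replace it with an explicit network and a direct count
(Lemma~\ref{lem:harmonic}). The new proof uses no probability and no auxiliary
notion of schedule, and it gives the exact routing throughput of the network.
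We then prove the other parts of the result, mostly by shortening known
arguments. No result of~\cite{AGHK} is assumed.

\subsection{Related Work}

We group the closest work by subject and indicate what we take from each source.

\paragraph{Broadcast in Radio Networks:}
Letting each node transmit with probability about the reciprocal of the receiver
degree is the idea behind the Decay protocol~\cite{BGI}. The $O(1/\log n)$ bound
on worst-case throughput was proved with a random graph in~\cite{GHK,AGHK},
following the approach of~\cite{ABLP}. Attali, Parter, Peleg and
Solomon~\cite[Lemma~4.4]{APPS} later gave an explicit substitute for that graph.
Our proof of Theorem~\ref{thm:worst} uses their construction and their bound on
receptions per round, and we claim no novelty for it. Their construction
concerns the worst-case bound and does not address the gap.

\paragraph{Network Coding Advantage:}
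In directed wired networks, a standard source of coding gaps is the
\emph{combination network}, which has one sink for each subset of the relays of a
given size~\cite{Jaggi,NY}. There, routing is slow because each message must
pass through many relays. Our example is a radio version of this network.
Reaching many relays is not in itself an obstacle here, since they can transmit
in parallel, and the bound comes from collisions instead. Our coding algorithm
is random linear coding~\cite{Ho}, analyzed with orthogonal vectors as
in~\cite{Haeupler}.

\paragraph{Network Coding in Radio Networks:}
The closest work is~\cite{AGHK} itself, which contains the only earlier proof of
the gap that we know. Censor-Hillel, Haeupler, Hershkowitz and
Zuzic~\cite{CHHZ} transfer its results to networks with faulty senders, and
obtain a $\Theta(\log n)$ gap in a model with faulty receivers. We take several
ideas from~\cite{AGHK}: dividing the cost of a round among its transmissions,
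the role of the harmonic sum, routing along prefixes of all orderings of the
senders, padding short prefixes with the parts of a partition, and the reduction
to bipartite networks. Our main contribution is the choice of a network on which
the harmonic cost is forced.

\section{Setup}

We write $[m]=\{1,\dots,m\}$ and $H_h=1+\frac12+\dots+\frac1h$. The symbol $\log$
denotes the base-two logarithm.

\subsection{Model}

A radio network is an undirected graph on $n$ nodes, operating in synchronous
rounds. In a round, a node may listen or may transmit a packet of
$B=\Theta(\log n)$ bits. A listening node \emph{hears} a packet when exactly one
of its neighbors transmits, and hears nothing otherwise. The graph is known to
all nodes. Algorithms are deterministic; we use randomness only to show that
they exist.

\subsection{Problem Statement}

\paragraph{Broadcast Problem:}
A source in a connected network holds $k$ messages of $B$ bits each, and every
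node must learn all of them.

\paragraph{Routing and Network Coding:}
In a routing algorithm, every packet is one of the messages that its transmitter
holds, and a node acquires a message only by hearing it. In a network coding
algorithm, the action of a node may be any function of what it held initially
and what it has heard so far. Routing is thus a special case of coding.

\paragraph{Broadcast Throughput:}
For either kind of algorithm, let $T_k$ be the least number of rounds needed for
$k$ messages. The throughput is $\lim_{k\to\infty}k/T_k$. The limit exists
because $T_{k+k'}\le T_k+T_{k'}$.

\subsection{Broadcast on Bipartite Networks}

A \emph{bipartite network} consists of \emph{senders} and \emph{receivers}. Every
edge joins a sender to a receiver, and every receiver has at least one neighbor.
All senders start with all $k$ messages, and the receivers must learn them. A
receiver has nothing to tell a sender, so we may assume that only senders
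transmit. The following reduction is from~\cite{AGHK}.

\begin{lemma}\label{lem:reduction}
\emph{(a)} Joining a new source to all senders of a bipartite network increases
$T_k$ by an amount between $0$ and $k$, for routing and for coding.

\emph{(b)} If all bipartite networks with at most $n$ nodes have routing
throughput at least $x>0$, then all connected $n$-node networks have routing
throughput at least $x/3$.
\end{lemma}

\begin{proof}
(a) The source can inform all senders in $k$ rounds. Conversely, senders that
know all messages can simulate any algorithm for the larger network and repeat
their transmissions in it.

(b) Let $L_j$, for $0\le j\le D$, be the set of nodes at distance $j$ from the
source. Fix $0<y<x$. For a large enough $K$, each of the bipartite networks
$(L_j,L_{j+1})$ routes $K$ messages within a \emph{phase} of $\lfloor K/y\rfloor$
rounds. Split the messages into batches of at most $K$, and move batch $b$ from
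$L_j$ to $L_{j+1}$ in phase $3b+j$. Layers that transmit in the same phase are at
least three apart, so they do not interfere. At most $3\lceil k/K\rceil+D$ phases
are used, and the throughput is at least $y/3$.
\end{proof}

\section{Overview and Our Results}

We first recall how~\cite{AGHK} approaches routing and explain where our
argument departs from it. We then state the theorems.

\subsection{Background}

\paragraph{The Harmonic Schedule:}
Suppose that the transmitters of a round share its cost equally. One way to
broadcast a message in a bipartite network is to order the senders, and to let
the $j$th sender transmit the message in a round in which exactly the first $j$
senders transmit. Each receiver hears the message from its first neighbor. The
message pays $1+\frac12+\frac13+\cdots$, and other messages can use the rest of
these rounds.

\paragraph{The Original Lower Bound:}
The proof in~\cite{AGHK} joins $\eta$ senders to $\eta^6$ receivers at random.
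From a fast algorithm it extracts a cheap schedule for one message. It reorders
the rounds of that schedule greedily, cuts them at two thresholds, of orders
$\log\log\eta$ and $\log\eta$, and bounds the number of rounds before each cut by
a harmonic sum. It then estimates the probability that a random receiver misses
the message, and ends with a union bound over up to $2^{\eta^4}$ schedules.

\paragraph{Our Argument:}
The harmonic sum reaches order $\log\log n$ after only $\Theta(\log n)$ terms.
With that few senders, we can afford a receiver for \emph{every} majority of
them. Whichever $j-1$ senders a message has paid for, some receiver is adjacent
to exactly the others. This receiver can be reached only by a new sender, in a
round with at most $j$ transmitters, so the message pays another $1/j$. The
degrees in this network are logarithmic. To make them large, we replace each
sender by a group of copies. This does not help routing, because two copies that
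transmit together jam each other.

\subsection{Our Results}

The following theorems imply Theorems~3.1--3.4 of~\cite{AGHK}, respectively. The
first limits all algorithms in the worst case.

\begin{theorem}\label{thm:worst}
For every large $n$ there is an $n$-node network on which every network coding
algorithm needs $\Omega(k\log n)$ rounds to broadcast $k$ messages, for all $k$.
\end{theorem}

The second is the main theorem. In~\cite{AGHK} it is an existence statement with
$d>n^{0.01}$.

\begin{theorem}\label{thm:gap}
For every $n\ge16$ there is an explicit bipartite network with $n$ nodes and
receiver degrees in $[d/2,2d]$, for some $d\ge n/2$, on which routing $k$ messages
takes at least $k(\ln\ln n-2)$ rounds. Its routing throughput is therefore
$O(1/\log\log n)$. On the other hand, every bipartite network with receiver
degrees in a range $[d/2,2d]$ has network coding throughput $\Theta(1)$.
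\end{theorem}

The last two give routing algorithms that match these bounds.

\begin{theorem}\label{thm:range}
A bipartite network with $n$ nodes and receiver degrees in $[\delta,\Delta]$ has
routing throughput $\Omega\bigl(1/(\log\frac{\Delta}{\delta}+\log\log n)\bigr)$.
For degrees in $[d/2,2d]$, this is $\Omega(1/\log\log n)$.
\end{theorem}

\begin{theorem}\label{thm:degree}
A bipartite network with maximum receiver degree $\Delta$ has routing throughput
at least $1/(3+2\ln\Delta)$. Consequently, every bipartite network and every
connected network with $n$ nodes has routing throughput $\Omega(1/\log n)$.
\end{theorem}

By Theorems~\ref{thm:gap} and~\ref{thm:range}, the largest gap among bipartite
networks with receiver degrees in a range $[d/2,2d]$ is $\Theta(\log\log n)$. By
Lemma~\ref{lem:reduction}(a), our example keeps this gap when a single source is
attached. By Theorems~\ref{thm:worst} and~\ref{thm:degree}, the worst-case
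throughput is $\Theta(1/\log n)$ for both kinds of algorithms.

\section{Network Coding}

This section proves Theorem~\ref{thm:worst} and the coding half of
Theorem~\ref{thm:gap}. For the former we use the graph of~\cite{APPS}, with
weights in place of repeated receivers.

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let $r=\lfloor\log(n/3)\rfloor$ and $m=2^r$. Take senders $1,\dots,m$. For each of
the $2m-1$ dyadic intervals $I\subseteq[m]$, take a receiver of weight $|I|$
adjacent to the senders in $I$. The total weight is $m(r+1)$. Add $n-3m$ senders
with no receivers. By Lemma~\ref{lem:reduction}(a), it suffices to prove the bound
for this bipartite network, which has $n-1$ nodes.

In any round, the receivers that hear a packet have total weight at most $2m$.
Indeed, the intervals that hear a given sender $a$ are nested, so their weights
sum to less than $2|I_a|$, where $I_a$ is the largest of them. The intervals $I_a$
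are pairwise disjoint, since dyadic intervals are nested or disjoint and each
$I_a$ contains only one transmitter.

Run a $T$-round algorithm on uniformly random messages, and let $X_I$ count the
packets heard by $I$. Record what $I$ hears as $T$ bits marking the rounds of
reception, followed by the packets. This is a prefix-free encoding of the
messages, of length $T+BX_I$. A prefix-free binary encoding of $kB$ uniform bits
has expected length at least $kB$, by Shannon's source coding bound. Hence
$\E X_I\ge k-T/B$, and
\[
2mT\;\ge\;\sum_I|I|\,\E X_I\;\ge\;m(r+1)\,(k-T/B).
\]
This gives $k\le T\bigl(\frac{2}{r+1}+\frac1B\bigr)=O(T/\log n)$.
\end{proof}

\begin{lemma}\label{lem:coding}
A bipartite network with receiver degrees in $[d/2,2d]$ has network coding
throughput between $1/24$ and $2$.
\end{lemma}

\begin{proof}
In $T$ rounds a receiver has at most $(2^B+1)^T\le2^{2BT}$ possible histories,
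and it must distinguish $2^{kB}$ inputs. So $T\ge k/2$.

For the algorithm, let $\Delta$ be the maximum receiver degree. In round $t$,
choose $c_t\in\F_2^k$ uniformly and activate each sender with probability
$1/\Delta$, with all choices independent. The active senders transmit the XOR of
the messages selected by $c_t$. A receiver has degree $g\in[\Delta/4,\Delta]$, so it
hears this packet with probability
$\frac g\Delta(1-\frac1\Delta)^{g-1}\ge\frac1{4e}>\frac1{12}$.

A receiver can decode unless some nonzero $z\in\F_2^k$ is orthogonal to $c_t$ for
every round $t$ in which it hears a packet. For a fixed receiver and a fixed $z$,
each round rules out $z$ with probability at least $1/24$. The probability that
some receiver fails is thus at most $n2^ke^{-T/24}$, which is less than $1$ for
$T=24(k+\lceil\log n\rceil)$. Fix a successful outcome and build it into the
algorithm. The vectors $c_t$ are then known to all nodes and need not be sent.
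\end{proof}

\section{Routing}

Section~\ref{sec:comb} contains the counting argument, and
Section~\ref{sec:gap} chooses its parameters to prove the main theorem.
Section~\ref{sec:alg} gives the matching algorithms.

\subsection{Combination Networks}\label{sec:comb}

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{definition}
Let $m\ge h\ge1$. In an \textbf{$(m,h)$-combination network}, the senders are
partitioned into $m$ nonempty groups. For each set $F$ of fewer than $h$ groups,
there is a receiver $u_F$ adjacent to exactly the senders outside the groups
in~$F$.
\end{definition}
\end{mdframed}

\begin{lemma}\label{lem:harmonic}
Routing $k$ messages in an $(m,h)$-combination network takes at least $kH_h$
rounds.
\end{lemma}

\begin{proof}
Call a transmission \emph{audible} if some receiver hears it. Senders in the same
group have the same neighbors, so a round has at most one audible transmission
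per group. In a round with $\ell\ge1$ audible transmissions, let each of them charge
$1/\ell$ to the message it carries. The total charge is at most the number of
rounds, so it suffices to show that every message is charged at least $H_h$.

Fix a message. We choose distinct groups $G_1,\dots,G_h$ one at a time. At step
$j$, let $F=\{G_1,\dots,G_{j-1}\}$. In some round the receiver $u_F$ hears the
message from one of its neighbors. Let $G_j\notin F$ be the group of that neighbor.
No other neighbor of $u_F$ transmits in this round, so all transmitters lie in
$G_1\cup\dots\cup G_j$. The round therefore has at most $j$ audible transmissions,
and the one heard by $u_F$ charges the message at least $1/j$. The $h$
transmissions found in this way come from different groups, so they are distinct,
and together they charge the message at least $H_h$.
\end{proof}

\subsection{An $\Omega(\log\log n)$ Network Coding Gap}\label{sec:gap}

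\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $h=\lfloor\frac14\log n\rfloor\ge1$. A $(2h,h)$-combination network has at most
$4^h\le\sqrt n$ receivers. Let the rest of the $n$ nodes be senders, split into
$2h$ groups of size $s$ or $s+1$, where $s$ is the average group size rounded
down. Put $d=2hs$. Since $2h\le4^h\le\sqrt n$ and $n\ge16$, we have
$d\ge n-\sqrt n-2h\ge n/2$, and in particular $s\ge1$. Each receiver is adjacent to
more than $h$ groups, so its degree lies between $hs=d/2$ and $2h(s+1)\le2d$.

By Lemma~\ref{lem:harmonic}, routing $k$ messages takes at least $kH_h$ rounds, and
\[
H_h\;\ge\;\ln(h+1)\;\ge\;\ln\bigl(\tfrac14\log n\bigr)\;\ge\;\ln\ln n-2 .
\]
The statement about network coding is Lemma~\ref{lem:coding}.
\end{proof}

\begin{remark}
The intermediate Theorem~5.4 of~\cite{AGHK} asks for $\eta$ senders, $\eta^6$
receivers, degrees in $[9\eta/20,11\eta/20]$, and routing throughput
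$O(1/\log\log\eta)$. These parameters can also be met. Let
$h=\lfloor\frac1{20}\log\eta\rfloor$, and take two disjoint $(20h,h)$-combination
networks with balanced groups, on $\lfloor\eta/2\rfloor$ and $\lceil\eta/2\rceil$
senders. The degrees lie between $(\frac{19}{40}-o(1))\eta$ and
$\lceil\eta/2\rceil$. There are at most $2\eta$ receivers, which we duplicate until
there are $\eta^6$. Lemma~\ref{lem:harmonic} applies to either half. We do not
recover the by-product of the original proof that a random network also works.
\end{remark}

\subsection{Routing-Based Broadcast Algorithms}\label{sec:alg}

Consider a bipartite network with $\eta$ senders. An \emph{ordering} is a
bijection $\pi$ from the positions $[\eta]$ to the senders. We route $\eta!$
messages at a time, one for each ordering, and call the message of $\pi$ simply
message $\pi$. The next lemma replaces the greedy packing procedure
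of~\cite[Lemma~5.3]{AGHK} by cyclic shifts.

\begin{lemma}\label{lem:block}
For $i\in P\subseteq[\eta]$ there is a schedule of $\eta!/|P|$ rounds, called
\emph{block $(i,P)$}, in which every message $\pi$ is sent by $\pi(i)$ in a round
whose set of transmitters is $\pi(P)$.
\end{lemma}

\begin{proof}
Let $\sigma$ permute $P$ in a single cycle and fix all other positions. The
orderings split into $\eta!/|P|$ classes of the form
$\{\pi,\pi\sigma,\dots,\pi\sigma^{|P|-1}\}$. Within a class the set $\pi(P)$ is
constant, and $\pi(i)$ takes each value in this set once. So one round serves a
whole class.
\end{proof}

If the neighbors of a receiver occupy the positions $N$ in the ordering $\pi$, and
$N\cap P=\{i\}$, then the receiver hears message $\pi$ in block $(i,P)$. The blocks
$(i,[i])$ for $i\in[\eta]$ therefore deliver all messages, each through
$i=\min N$, and give throughput $1/H_\eta$. To make the bound depend on the degrees
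only, we replace the first few of these blocks by cheaper ones.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $b=\lfloor\eta/\Delta^2\rfloor$, and split $[\eta]$ into its residue classes
$C_1,\dots,C_\Delta$ modulo $\Delta$. Since $\eta\ge\Delta$, each has size at least
$\lfloor\eta/\Delta\rfloor\ge\eta/(2\Delta)$. Run the blocks
\[
(i,\{i\}\cup C_c)\quad\text{for } 1\le i\le b,\ c\in[\Delta],
\qquad\text{and}\qquad
(i,[i])\quad\text{for } b<i\le\eta .
\]
Fix a receiver and a message $\pi$, define $N$ as above, and let $i=\min N$. If
$i>b$, block $(i,[i])$ delivers the message. If $i\le b$, then $N\setminus\{i\}$ has
fewer than $\Delta$ elements and misses some $C_c$, so block $(i,\{i\}\cup C_c)$
delivers it. As $b+1>\eta/\Delta^2$, the number of rounds per message is at most
\[
b\Delta\cdot\frac{2\Delta}{\eta}+\sum_{b<i\le\eta}\frac1i
\;\le\;2+(1+2\ln\Delta).
\]
Repeating this schedule gives the stated throughput. The second claim follows
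from $\Delta<n$ and Lemma~\ref{lem:reduction}(b).
\end{proof}

Theorem~\ref{thm:range} now follows by silencing most of the senders.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $\Delta'=4\frac\Delta\delta\log n$. By Theorem~\ref{thm:degree}, it suffices to
find a set of senders in which every receiver has between $1$ and $\Delta'$
neighbors, and to keep all other senders silent. Put $p=(2\ln n)/\delta$. If
$p\ge1$, then $\Delta\le\Delta'$ and we keep all senders. Otherwise keep each one
independently with probability $p$. For a receiver with $X$ kept neighbors,
\[
\Pr[X=0]\le e^{-p\delta}=n^{-2},
\qquad
\Pr[X>\Delta']\le2^{-\Delta'}\,\E\,2^X\le2^{-\Delta'}e^{p\Delta}
=n^{-2\Delta/\delta}\le n^{-2}.
\]
There are fewer than $n$ receivers, so some outcome is good for all of them.
\end{proof}

\begin{remark}
An $(m,h)$-combination network has routing throughput exactly $1/H_h$. To match
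Lemma~\ref{lem:harmonic}, keep $h$ senders from different groups. Every receiver
is adjacent to one of them, so the blocks $(i,[i])$ for $i\in[h]$ apply.

In particular, with $m=2h$ groups of size one, there are $\eta=2h$ senders, the
degrees lie in $(\eta/2,\eta]$, and the throughput is $\Theta(1/\log\eta)$. So $n$
cannot be replaced by $\eta$ in Theorem~\ref{thm:range}, as it is in the
restatement in~\cite[Section~5.3]{AGHK}, without a bound on the number of
receivers.
\end{remark}

\section{Open Questions}

For bipartite networks with receiver degrees in a range $[d/2,2d]$, our proofs
place the worst-case number of routing rounds per message between
$\ln\ln n-O(1)$ and $2\ln\ln n+O(1)$. What is the right constant? Over all $n$-node
networks, they place the largest gap only between $\Omega(\log\log n)$ and
$O(\log n)$. Finally, Lemma~\ref{lem:block} still needs $\eta!$ messages, so it
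does not answer the question of~\cite{AGHK} whether routing can reach throughput
$\Omega(1/\log n)$ with few messages.

\end{document}
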